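# Rainbow and induced copies of trees and cycles in the Boolean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patkós determined asymptotically the strong anti-Ramsey numbers of tree posets and crowns. We extend the crown theorem to every poset whose Hasse diagram is a cycle, of any height, and to every poset of height two in which one element meets all cycles. For trees we obtain the optimal error term $O(1/n)$. We also determine asymptotically the induced extremal numbers of blow-ups of trees, and of all cycle posets with four or at least six maximal elements. The main tool is a lemma that flattens a large family onto a few consecutive layers of a smaller cube.

## 1. Introduction

A *weak copy* of a finite poset $P$ is the image of an injection $f:P\to 2^{[n]}$ such that $p\le q$ implies $f(p)\subseteq f(q)$. The copy is *strong* if the converse implication also holds. Let $\mathrm{La}(n,P)$ and $\mathrm{La}^*(n,P)$ be the largest sizes of a family in $2^{[n]}$ with no weak, respectively no strong, copy of $P$.

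Let $\mathrm{ar}^*(n,P)$ be the largest number of colours in a colouring of $2^{[n]}$ with no rainbow strong copy of $P$. Picking one set of each colour shows that $\mathrm{ar}^*(n,P)\le \mathrm{La}^*(n,P)$.

Write $M=\binom n{\lfloor n/2\rfloor}$. Let $h(P)$ be the number of elements in a longest chain of $P$, and put
$$h^-(P)=\min\{h(P-m): m\text{ is maximal or minimal in }P\}.$$
We call $P$ a *forest*, *tree* or *cycle poset* if its undirected Hasse diagram $H(P)$ is a forest, tree or cycle. The *crown* $O_{2k}$ is the cycle poset of height two with $k$ maximal elements, and $O_4$ is the *butterfly*. Throughout, $n$ is large and implied constants depend only on the posets involved.

### Previous results

The best anti-Ramsey results I know for trees and crowns are those of Patkós [13]:

- $\mathrm{ar}^*(n,T)=(h^-(T)-1+o(1))M$ for every tree poset with $h^-(T)\ge2$. This is an equivalent form of his Theorem 1.5.
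- $\mathrm{ar}^*(n,O_{2k})=(1+o(1))M$ for $k\ge3$ (his Theorem 1.6), while $\mathrm{ar}^*(n,O_4)=(2+o(1))M$.

For tree posets, Bukh [2] proved $\mathrm{La}(n,T)=(h(T)-1+O(1/n))M$. Boehnlein and Jiang [1] proved the strong version with $o(1)$ in place of $O(1/n)$. Supersaturation versions appear in [9].

For crowns, $\mathrm{La}(n,O_{2k})=(1+o(1))M$ was proved by Griggs and Lu [8] for even $k\ge4$, and by Lu [11] for odd $k\ge7$. Lu's theorem covers all posets of height two with a partite representation in the sense of Conlon [3]. Patkós [13] notes that $\mathrm{La}^*(n,O_{2k})$ had not been addressed for $k\ge3$.

### New results

**Theorem 1.**

**(a)** If $P$ is a forest poset with $h^-(P)\ge2$, then
$$\mathrm{ar}^*(n,P)=\big(h^-(P)-1+O(1/n)\big)M.$$

**(b)** Let $P$ be any cycle poset, with $k$ maximal elements. Put $g=h^-(P)$ if $k\ne2$, and $g=\max\{h^-(P),3\}$ if $k=2$. Then
$$\mathrm{ar}^*(n,P)=\big(g-1+O(n^{-1/2})\big)M.$$

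**(c)** Let $P$ have height two. Suppose that $H(P)$ has a cycle and that some element lies on all its cycles. Then
$$\mathrm{ar}^*(n,P)=\begin{cases}(2+O(n^{-1/2}))M&\text{if $P$ contains a butterfly,}\\ (1+O(n^{-1/2}))M&\text{otherwise.}\end{cases}$$

All three upper bounds come from one general statement.

**Theorem 2.** Let $m$ be a maximal element of $P$ such that $H(P)-m$ is a forest, and let $D=\{p:p<m\}$. Call an edge $db$ of $H(P)$ an *exit* if $d\in D$, $b\notin D\cup\{m\}$, and the edge lies on a cycle. Let $1\le j<h$, and let $\rho:P-m\to[h]$ satisfy $\rho(p)<\rho(q)$ whenever $p<q$. Suppose that

1. $\rho(d)\le j<\rho(b)$ for every exit $db$, and
2. $\rho(b)\ge j+2$ whenever $b$ is the upper end of two exits.

Then $\mathrm{ar}^*(n,P)\le(h-1+O(n^{-1/2}))M$. If there are no exits, the error term is $O(1/n)$.

For most cycles we can also bound the larger quantity $\mathrm{La}^*$. Let $T$ be a tree poset. The *upper side* of an edge $e$ is the component of $H(T)-e$ that contains the upper end of $e$. Let $E_u$ be the set of edges having $u$ on their upper side. Then $E_u\setminus E_v$ consists of the edges traversed downwards on the path from $u$ to $v$. Hence
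$$E_u\subseteq E_v\iff u\le v. \tag{1}$$

The *blow-up* $T[t]$ consists of all pairs $(u,\alpha)$ with $u\in T$ and $\alpha:E_u\to[t]$. We set $(u,\alpha)\le(v,\beta)$ if $u\le v$ and $\beta$ extends $\alpha$. Thus $T[1]\cong T$ and $h(T[t])=h(T)$.

**Theorem 3.** Let $T$ be a tree poset of height $h\ge2$.

**(a)** $\mathrm{La}^*(n,T)=(h-1+O(1/n))M$.

**(b)** For each $t$ there is $\gamma>0$ such that $\mathrm{La}^*(n,T[t])=(h-1+O(n^{-\gamma}))M$.

**(c)** Let $P$ be a cycle poset with $k$ maximal elements, where $k=4$ or $k\ge6$. Then both $\mathrm{La}(n,P)$ and $\mathrm{La}^*(n,P)$ are $(h(P)-1+O(n^{-\gamma}))M$ for some $\gamma>0$. In particular, $\mathrm{La}^*(n,O_{2k})=(1+o(1))M$ for these $k$.

If $T$ has one element above $r$ minimal elements, then $T[t]$ is the incidence poset of the axis-parallel lines and the points of $[t]^r$. For large $t$ this weakly contains any given poset with an $r$-partite representation. So Theorem 3 contains the results quoted above from [1, 2, 8, 11].

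Two constructions show the limits of these theorems.

**Proposition 4.**

**(a)** For each $h\ge2$ there is a tree poset $T$ with $h(T)=h^-(T)=h$ and $\mathrm{ar}^*(n,T)\ge(h-1+1/n)M$.

**(b)** $\mathrm{La}^*(n,O_6)\ge\mathrm{La}(n,O_6)\ge1.22\,M$.

Thus the error terms in Theorems 1(a) and 3(a) are optimal. Theorem 3(c) fails for $k=3$ by part (b), for $k=2$ because of the butterfly, and for $k=1$ by Tompkins's diamond-free construction [14]. I do not settle $k=5$ in Theorem 3(c), and I do not know whether the error $n^{-1/2}$ in Theorem 1 is optimal.

### Results used

**Méroueh's theorem [12].** For every poset $Q$ there is $\Lambda=\Lambda(Q)\ge1$ such that, for every $d$, every $\mathcal F\subseteq2^{[d]}$ with no strong copy of $Q$ satisfies $\sum_{F\in\mathcal F}\binom d{|F|}^{-1}\le\Lambda$. Equivalently, a uniformly random maximal chain contains at most $\Lambda$ members of $\mathcal F$ in expectation.

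**Erdős's box theorem [5].** For all $\ell,t$ there is $C$ with the following property. If $|W|=N$, then every subset of $W^\ell$ of size at least $CN^{\ell-1/t^{\ell-1}}$ contains a product of $\ell$ sets of size $t$.

## 2. The flattening lemma

Put $N=\lfloor n/4\rfloor$ and $a=\lfloor N/2\rfloor$. Call $F\subseteq[n]$ *central* if $N\le|F|\le n-N$. By Hoeffding's inequality, at most $2^{n+1}e^{-n/8}=o(M/n)$ sets are not central.

Fix $h\ge2$. A *flag* in an $N$-set $W$ is a chain $X_1\subset\dots\subset X_h\subseteq W$ with $|X_i|=a+i$. The *density* of a set of flags is its proportion among all flags in $W$.

**Lemma 5.** Let $\mathcal F$ be a family of central sets with no strong copy of $Q$. Suppose that $|\mathcal F|\ge(h-1+\varepsilon)M$, where $\varepsilon>0$. Then there are an $N$-set $W\subseteq[n]$, a set $\mathcal H$ of flags in $W$ of density at least $\varepsilon/((h+1)\Lambda(Q))^h$, and a map $\varphi$ from the sets occurring in $\mathcal H$ to $\mathcal F$, such that

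- $\varphi(X)\cap W=X$ for every such set $X$;
- $\varphi(X_1)\subset\dots\subset\varphi(X_h)$ for every flag $(X_1,\dots,X_h)\in\mathcal H$.

The proof counts marked chains as in Bukh [2]. A chain of base sets also appears in Lu's argument [11].

*Proof.* Choose $W$ uniformly at random. Then choose a uniformly random ordering of $[n]\setminus W$, and let $I_s$ be its initial segment of length $s$. For $X\subseteq W$ put
$$R(X)=\{s\in\{0,\dots,n-N\}:X\cup I_s\in\mathcal F\}.$$
For each $X$ with $R(X)\neq\emptyset$, independently choose a uniform $s(X)\in R(X)$ and set $\varphi(X)=X\cup I_{s(X)}$. Let $\mathcal H$ consist of the flags on which $\varphi$ is defined and increasing. Both listed properties then hold.

Let $(X_1,\dots,X_h)$ be a uniformly random flag in $W$, independent of the other choices given $W$. It suffices to show that it belongs to $\mathcal H$ with probability at least $\varepsilon/((h+1)\Lambda)^h$.

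Fix a chain $\mathbf F=(F_1\subsetneq\dots\subsetneq F_h)$ in $\mathcal F$. Put $s_i=|F_i|-a-i$ for $i\in[h]$, and put $s_0=0$ and $s_{h+1}=n-N$. Since the $F_i$ are central and strictly increasing, $s_0\le s_1\le\dots\le s_{h+1}$. Let $\mathcal E$ be the event that $X_i\cup I_{s_i}=F_i$ for all $i\in[h]$.

The distribution of the chain $(X_i\cup I_{s_i})_{i\in[h]}$ is invariant under permutations of $[n]$. It is therefore uniform on chains with sizes $|F_1|,\dots,|F_h|$. So if $\mathcal C$ is a uniformly random maximal chain of $2^{[n]}$, then
$$\Pr(\mathcal E)=\Pr(\mathbf F\subseteq\mathcal C).$$

Now condition on $\mathcal E$, on $W$ and on the flag. The sets $I_{s_0},\dots,I_{s_{h+1}}$ are then fixed, and the ordering is uniform within each block $I_{s_{l+1}}\setminus I_{s_l}$. Thus for fixed $i$ and $l$, the sets $X_i\cup I_s$ with $s_l\le s\le s_{l+1}$ form a uniformly random maximal chain of a fixed interval of $2^{[n]}$. Applying Méroueh's theorem in the $h+1$ intervals gives
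$$\mathbb E\big[\,|R(X_i)|\ \big|\ \mathcal E\big]\le(h+1)\Lambda.$$

On $\mathcal E$ we have $s_i\in R(X_i)$ for every $i\in[h]$. The function $(x_1\cdots x_h)^{-1}$ is convex on the positive orthant, so Jensen's inequality gives
$$\Pr\big(\varphi(X_i)=F_i\text{ for all }i\big)=\Pr(\mathcal E)\,\mathbb E\Big[\prod_{i=1}^h|R(X_i)|^{-1}\,\Big|\,\mathcal E\Big]\ge\frac{\Pr(\mathbf F\subseteq\mathcal C)}{((h+1)\Lambda)^h}.$$

The events on the left are disjoint for different $\mathbf F$, and each implies that the flag lies in $\mathcal H$. Finally, $\binom xh\ge x-h+1$ for all integers $x\ge0$, so
$$\sum_{\mathbf F}\Pr(\mathbf F\subseteq\mathcal C)=\mathbb E\binom{|\mathcal C\cap\mathcal F|}{h}\ge\sum_{F\in\mathcal F}\binom n{|F|}^{-1}-h+1\ge\varepsilon.\qquad\square$$

## 3. Drawing trees in a set of flags

An *$h$-graded tree* is a tree $T$ with a rank function $\rho:V(T)\to[h]$ such that the ranks of adjacent vertices differ by exactly one. We regard it as a tree poset: $u\le v$ if the path from $u$ to $v$ only goes up.

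In this section $T$ is an $h$-graded tree with $\ell\ge1$ edges, and $\mathcal H$ is a set of flags in $W$ of density $\delta$.

A *drawing* of $T$ assigns to each vertex $u$ a set $Z_u\subseteq W$ of size $a+\rho(u)$, so that adjacent vertices receive consecutive members of some flag in $\mathcal H$. The *direction* of an edge $uv$ is the unique element of $Z_u\triangle Z_v$. Membership of an element $z$ changes only across edges of direction $z$. Hence:
$$\text{if $e$ is the only edge of direction $z$, then }\ z\in Z_u\iff e\in E_u. \tag{2}$$

**Lemma 6.** Let a finite set $\Omega$ carry $q$ partitions, and let $\mathcal G\subseteq\Omega$ have density at least $\eta>0$. Then some $\mathcal G'\subseteq\mathcal G$ has density at least $\eta/2$ and contains at least an $\eta/(2q)$ proportion of every class that it meets.

*Proof.* While some class has a positive remaining proportion smaller than $\eta/(2q)$, delete its remaining members. Each class is treated at most once, so at most $\eta|\Omega|/2$ elements are deleted. $\square$

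**Lemma 7.** If $\delta\ge12h\ell/N$, then the number of drawings of $T$ with pairwise distinct directions is at least
$$\frac\delta4\binom Na\Big(\frac{\delta N}{12h}\Big)^{\ell}.$$

*Proof.* Apply Lemma 6 to $\mathcal H$, partitioning the flags by their $i$-th member for each $i\in[h]$. Call the result $\mathcal H'$. We draw $T$ outwards from a root, using only flags of $\mathcal H'$.

At least a $\delta/2$ proportion of each of the $h$ layers occurs in $\mathcal H'$. This gives at least $\frac\delta4\binom Na$ choices for the root.

Suppose $Z_u$ has been chosen and $v$ is a child of $u$. At least a $\delta/(2h)$ proportion of the flags through $Z_u$ lie in $\mathcal H'$. The flags through $Z_u$ are divided equally among its at least $N/3$ neighbours of size $a+\rho(v)$. So there are at least $\delta N/(6h)$ choices for $Z_v$. At most $\ell\le\delta N/(12h)$ of them repeat a direction. $\square$

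To close cycles we need certain directions to repeat. Fix $1\le j<h$. A *system of plateaus* is a possibly empty collection of disjoint proper subtrees of $T$, no two joined by an edge, such that for each plateau $K$:

- every edge leaving $K$ joins a vertex of $K$ of rank $j+1$ to an outside vertex of rank $j$;
- no vertex of $K$ lies on two such edges.

A drawing is *adapted* if two distinct edges have the same direction exactly when they leave the same plateau. Write $y_K$ for the direction of the edges leaving $K$. Then
$$y_K\in Z_u\iff u\in K. \tag{3}$$
When there are no plateaus, the adapted drawings are those counted in Lemma 7.

**Lemma 8.** If $\delta^2\ge25h\ell/N$, then every system of plateaus has an adapted drawing.

*Proof.* Consider pairs of flags $(\mathbf X,\mathbf Y)$ with $X_{j+1}=Y_{j+1}$, and write $y$ for the element of $X_{j+1}\setminus X_j$. By Cauchy–Schwarz, both flags lie in $\mathcal H$ for at least a $\delta^2$ proportion of these pairs. The proportion with $y\notin Y_1$ is $j/(a+j+1)\le2h/N$.

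Let $\Omega$ be the set of these pairs with $y\in Y_1$. Then $\Omega\cap(\mathcal H\times\mathcal H)$ has density at least $\delta^2/2$ in $\Omega$. Apply Lemma 6 with $2h$ partitions: by the value of $X_i$, and by the value of $(Y_i,y)$, for each $i\in[h]$. We get a nonempty $\mathcal G'$ containing at least a $\delta^2/(8h)$ proportion of each class it meets.

Root $T$ at a vertex outside all plateaus and draw it outwards. Each plateau $K$ is entered once, and we define $y_K$ at that moment. To each drawn vertex $u$ we associate a class $\Omega_u$:

- if $u$ is in no plateau, the class given by $X_{\rho(u)}=Z_u$;
- if $u$ is in a plateau $K$, the class given by $(Y_{\rho(u)},y)=(Z_u,y_K)$.

We maintain that $\Omega_u$ meets $\mathcal G'$. For the root, any member of $\mathcal G'$ provides a suitable set.

To draw a child $v$ of $u$, choose $(\mathbf X,\mathbf Y)\in\Omega_u\cap\mathcal G'$. Set $Z_v=Y_{\rho(v)}$ if $v$ is in a plateau, and $Z_v=X_{\rho(v)}$ otherwise. If this step enters a plateau $K$, set $y_K=y$. The chosen pair lies in $\Omega_v$. Since $X_{j+1}=Y_{j+1}$, in every case $Z_u$ and $Z_v$ are consecutive members of $\mathbf X$ or of $\mathbf Y$. A step into or out of $K$ has direction $y_K$.

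It remains to ensure that every step, other than a step out of a plateau, uses a new direction. For such a step, take a uniformly random pair in $\Omega_u$. By symmetry, the resulting direction is uniform on one of $W\setminus Z_u$, $Z_u$ or $Z_u\setminus\{y_K\}$. Each of these sets has at least $N/3$ elements. So the direction is an old one with probability at most $3\ell/N<\delta^2/(8h)$. Hence some pair in $\Omega_u\cap\mathcal G'$ gives a new direction. $\square$

**Lemma 9.** Let $\mathcal H$ and $\varphi$ be as in Lemma 5. For every adapted drawing, the map $u\mapsto\varphi(Z_u)$ gives a strong copy of $T$.

*Proof.* If $u\le v$, then $\varphi(Z_u)\subseteq\varphi(Z_v)$, because $\varphi$ increases along each edge of the path from $u$ to $v$.

Suppose $u\not\le v$. Since $\varphi(Z)\cap W=Z$, it suffices to show that $Z_u\not\subseteq Z_v$. The path from $u$ to $v$ has a downward step. If some downward step does not leave a plateau, we are done by (2).

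Otherwise every downward step leaves a plateau. Let $K$ be one such plateau. Then $v\notin K$, since a path in a tree cannot re-enter a subtree. If $u\notin K$, the path enters and leaves $K$ at distinct vertices of equal rank. It then has a downward step inside $K$, a contradiction. So $u\in K$, and $y_K\in Z_u\setminus Z_v$ by (3). $\square$

## 4. Anti-Ramsey numbers

### Proof of Theorem 2

**Step 1: an auxiliary tree.** In the forest $H(P)-m$, subdivide each edge $p<q$ by $\rho(q)-\rho(p)-1$ vertices, and give these the intermediate ranks. Choose one original vertex in each component, taking it in $D$ if possible. Add a new vertex $o$ of rank $1$. Join each chosen vertex to $o$ by its own path of positive length, with new interior vertices and with consecutive ranks differing by one. This is possible because $h\ge2$.

The result is an $h$-graded tree $T$. Each added path ends with a downward step into $o$, so different components remain incomparable. Hence the order of $T$ restricted to $P-m$ is the original order.

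Let $\mathcal K$ be the set of components of $H(P)-(D\cup\{m\})$. Every edge of $H(P)$ leaving a component $K\in\mathcal K$ goes down to $D$. There are three cases.

- *At least two edges leave $K$.* They are exits, because $D\cup\{m\}$ is connected in $H(P)$. Let $K^+$ consist of $K$, the vertices subdividing its edges, and the vertices of rank greater than $j$ subdividing its exits.
- *Exactly one edge leaves $K$.* Let $e_K$ be any piece of that edge in $T$.
- *No edge leaves $K$.* Let $e_K$ be the last edge of the added path from $K$ to $o$.

The subtrees $K^+$ form a system of plateaus. Indeed, no added path meets them. By condition 1, the edges leaving $K^+$ are the pieces of its exits between ranks $j+1$ and $j$, and their lower ends lie in no plateau. By condition 2, their upper ends are distinct.

In the last two cases, $e_K$ leaves no plateau, and its upper side contains $K$ and is disjoint from $D$. So by (2) and (3), every adapted drawing provides, for each $K\in\mathcal K$, an element $w_K\in W$ with
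$$w_K\in Z_p\ \text{ for all }p\in K,\qquad w_K\notin Z_d\ \text{ for all }d\in D. \tag{4}$$

**Step 2: the rainbow copy.** Following Patkós [13], we use a non-central set for $m$.

Let $C$ be a large constant. Put $\varepsilon=Cn^{-1/2}$, or $\varepsilon=C/n$ if there are no exits. Suppose a colouring uses at least $(h-1+2\varepsilon)M$ colours and has no rainbow strong copy of $P$.

Discard every colour that appears on a non-central set, and pick one set of each remaining colour. The resulting family $\mathcal F$ consists of central sets and has size at least $(h-1+\varepsilon)M$. It is rainbow, so it has no strong copy of $P$.

Apply Lemma 5 with $Q=P$. For $C$ large enough, Lemma 8 gives an adapted drawing of $T$. If there are no exits, there are no plateaus, and we use Lemma 7 instead. By Lemma 9, $f(p)=\varphi(Z_p)$ gives a strong copy of $P-m$ in $\mathcal F$. Define
$$f(m)=[n]\setminus\{w_K:K\in\mathcal K\}.$$

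Since $f(p)\cap W=Z_p$, property (4) shows that for $p\ne m$ we have $f(p)\subseteq f(m)$ exactly when $p\in D$. Also $|f(m)|\ge n-|P|>n-N$. So $f(m)$ is contained in no member of $\mathcal F$, and its colour was discarded. Thus $f$ gives a rainbow strong copy of $P$, a contradiction. $\square$

### Proof of Theorem 1

**Lower bounds.** These colourings are from [13]. Give distinct colours to the sets in $q$ consecutive middle layers, and colour all other sets white. This uses at least $(q-O(1/n))M$ colours. A rainbow copy contains at most one white set.

First take $q=h^-(P)-1$. A white set cannot lie between two non-white sets, so it is maximal or minimal in a rainbow copy of $P$. Delete it, or delete any maximal element if the copy has no white set. What remains has a chain of $h^-(P)$ sets inside $q$ layers, which is impossible. Hence
$$\mathrm{ar}^*(n,P)\ge(h^-(P)-1-O(1/n))M.$$

Next take $q=2$. A rainbow strong butterfly $A_1,A_2\subset B_1,B_2$ would have three members in the two layers. By symmetry and duality we may assume they are $A_1,A_2,B_1$. Then $B_1=A_1\cup A_2\subseteq B_2$, a contradiction. Hence $\mathrm{ar}^*(n,P)\ge(2-O(1/n))M$ whenever $P$ contains an induced butterfly.

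This second bound applies in (b) when $k=2$, using the two maximal and two minimal elements. It also applies in the first case of (c), since every butterfly in a poset of height two is induced.

**Upper bounds.** Complementation shows that $P$ and its dual have the same anti-Ramsey number. In (a) and (b) we may therefore choose a maximal $m$ with $h(P-m)=h^-(P)$. Let $\rho(p)$ be the size of a longest chain with top element $p$, and let $j=1$.

(a) There are no exits. Apply Theorem 2 with $h=h^-(P)$.

(b) The cycle has at least four vertices, so $h^-(P)\ge2$. If $k=1$, then $D=P-m$ and there are no exits.

If $k\ge2$, then $D\cup\{m\}$ consists of two arcs descending from $m$ to distinct minimal elements $d_1,d_2$. The exits are the other two edges $d_1b_1$ and $d_2b_2$ at these elements. Since $\rho(d_i)=1$, condition 1 holds. Condition 2 is vacuous unless $b_1=b_2$. In that case $k=2$ and $b_1$ is maximal, and we raise $\rho(b_1)$ from $2$ to $3$. In all cases Theorem 2 applies with $h=g$.

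(c) By duality, the element $m$ lying on all cycles may be assumed maximal. Take $j=1$. Giving rank $1$ to the minimal elements and rank $3$ to all others satisfies both conditions with $h=3$.

If $P$ has no butterfly, then no $b$ is the upper end of two exits, since their lower ends would form a butterfly with $b$ and $m$. We may then use ranks $1$ and $2$, with $h=2$. $\square$

## 5. Proof of Theorem 3

All lower bounds hold because $h-1$ middle layers contain no weak copy of a poset of height $h$.

For the upper bounds in (a) and (b), we may assume that $T$ is $h$-graded. To see this, rank each element by the longest chain ending there, and subdivide edges as in Section 4 to get an $h$-graded tree $T'$. Then $T[t]$ is an induced subposet of $T'[t]$: give every piece of an edge $e$ the value $\alpha(e)$. We may also discard the $o(M/n)$ non-central sets. Let $\ell$ be the number of edges of the graded tree.

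**(a)** Suppose a family of at least $(h-1+C/n)M$ central sets has no strong copy of $T$. For large $C$, Lemmas 5, 7 and 9 produce such a copy, a contradiction.

**(b)** Put $\gamma=1/((\ell+1)t^{\ell-1})$. Suppose a family of at least $(h-1+Cn^{-\gamma})M$ central sets has no strong copy of $T[t]$. Lemma 5 gives $W$, $\varphi$ and a set of flags of density $\delta\ge c_1Cn^{-\gamma}$. Here and below, $c_1,c_2>0$ do not depend on $C$.

By (2), a drawing with distinct directions $(z_e)$ has the form
$$Z_u=S\cup\{z_e:e\in E_u\},$$
where $S$ contains no $z_e$. The size of $S$ is the same for all such drawings, so there are at most $\binom Na$ possibilities for $S$. By Lemma 7, some $S$ occurs with at least $c_2\delta^{\ell+1}N^\ell$ tuples $(z_e)$.

For large $C$, the box theorem gives sets $V_e=\{z_{e,1},\dots,z_{e,t}\}$ such that every tuple in $\prod_eV_e$ occurs with $S$. The $V_e$ are pairwise disjoint, because each tuple has distinct entries. Define
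$$f(u,\alpha)=\varphi\big(S\cup\{z_{e,\alpha(e)}:e\in E_u\}\big).$$

Suppose $(u,\alpha)\le(v,\beta)$. Extend $\beta$ to all edges. Both arguments of $\varphi$ belong to the drawing given by this extension, so $f(u,\alpha)\subseteq f(v,\beta)$.

Conversely, suppose $f(u,\alpha)\subseteq f(v,\beta)$. Intersecting with $W$ shows that $E_u\subseteq E_v$ and that $\beta$ extends $\alpha$. By (1), $(u,\alpha)\le(v,\beta)$. So $f$ gives a strong copy of $T[t]$, a contradiction.

**(c)** Put $h=h(P)$. Let $T$ consist of a top element and three descending legs, each with $h-1$ edges. By (b), it suffices to find $P$ as an induced subposet of $T[k]$. We label the $k$ values $0,\dots,k-1$.

We first choose a cyclic sequence of $k$ points in $\{0,\dots,k-1\}^3$ in which two points share an axis-parallel line exactly when they are consecutive. This is a form of Conlon's partite representation of cycles [3]. Write $k=2q$ or $k=2q+3$, with $q\ge2$. Start with the staircase of $2q-1$ points
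$$(0,0,0),\ (1,0,0),\ (1,1,0),\ \dots,\ (q-1,q-2,0),\ (q-1,q-1,0).$$
If $k=2q$, append $(0,q-1,0)$. If $k=2q+3$, append
$$(q,q-1,0),\ (q,q-1,1),\ (0,q-1,1),\ (0,0,1).$$
Both sequences have the required property. Since $k\geq4$, the $k$ lines through consecutive points are distinct, and each contains exactly two of the points.

For a point $x$, let $\alpha_x$ give the value $x_i$ to every edge of leg $i$. For a chosen point $x$ on a chosen line $L$ parallel to axis $i$, consider the $h$-element chain
$$\Gamma(x,L)=\{(u,\alpha_x|_{E_u}):u\text{ lies on leg }i\text{, including the top}\}.$$

If $u$ is the bottom of leg $i$, then $E_u$ consists of the edges of the other two legs. So the bottom of $\Gamma(x,L)$ depends only on $L$, and determines $L$. For every other $u$, the set $E_u$ meets all three legs, so the corresponding element determines $x$. The top of the chain depends only on $x$.

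It follows that two elements in the union of these $2k$ chains are comparable exactly when they lie in a common chain $\Gamma(x,L)$. The union is therefore a cycle poset with $k$ maximal elements, in which all $2k$ monotone arcs have $h$ elements. Deleting suitable interior elements of the arcs leaves $P$. $\square$

## 6. Proof of Proposition 4

**(a)** We use the residue-class codes of Graham and Sloane [6], as in the lower bounds for forks going back to Katona and Tarján [10].

Take $h$ consecutive middle layers and keep the lowest $h-1$. From the top layer, keep the sets whose element sum lies in one of the $q$ most frequent residue classes modulo $n$. For a large enough constant $q=q(h)$, this family $\mathcal F$ has size at least
$$(h-1+q/n)(1-O_h(1/n))M\ge(h-1+1/n)M.$$

Let $Y$ be a chain of $h-1$ elements, together with $q+1$ elements covering its top. Each set in the second highest layer has at most $q$ proper supersets in $\mathcal F$. So $\mathcal F$ has no weak copy of $Y$.

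Form $T$ from two disjoint copies of $Y$ by making a maximal element of one cover the least element of the other. This is a tree poset with $h(T)=h^-(T)=h$. Every copy of $T$ has at least two sets outside $\mathcal F$. Giving the members of $\mathcal F$ distinct colours and colouring all other sets white therefore leaves no rainbow copy.

**(b)** Labelling by random vectors is due to Ellis, Ivan and Leader [4]. Grebennikov and Marciano [7] used an extra vector to exclude hexagons, and Tompkins [14] imposed rank conditions in several layers at once. We combine these ideas. A counterexample of height two to the middle-layers conjecture was found earlier by Gerbner and Patkós; see the account in [14].

Let $r=\lfloor n/2\rfloor$, and choose $v_0,v_1,\dots,v_n\in\mathbb F_2^{r+1}$ independently and uniformly. For $A\subseteq[n]$, write $V(A)$ for the span of $\{v_i:i\in A\}$. Put
$$\mathcal F=\{A:|A|=r,\ v_0\notin V(A)\}\ \cup\ \{B:|B|=r+1,\ v_0\in V(B)\}.$$

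A weak copy of $O_6$ in $\mathcal F$ consists of three $r$-sets $A_1,A_2,A_3$ and their three distinct pairwise unions, each of size $r+1$. Let $S=A_1\cap A_2$. If $S\not\subseteq A_3$, then $A_3\subseteq A_1\cup A_2$ and the unions coincide. Hence $A_i=S\cup\{x_i\}$ for $i=1,2,3$.

Work modulo $V(S)$. For $i\ne j$, the vector $v_0$ lies in the span of $v_{x_i}$ and $v_{x_j}$, but in the span of neither alone. Thus $v_0\equiv v_{x_i}+v_{x_j}$. Adding the three congruences gives $v_0\equiv0$, which contradicts $A_1\in\mathcal F$. So $\mathcal F$ has no weak copy of $O_6$.

To estimate $|\mathcal F|$, fix $A\subset B$ of sizes $r$ and $r+1$. Let $p_c$ be the probability that $V(A)$ has codimension $c$. Then
$$\Pr(A\in\mathcal F)+\Pr(B\in\mathcal F)=1+\Pr\big(v_0\in V(B)\setminus V(A)\big)=1+\sum_{c\ge1}p_c(1-2^{-c})2^{-c}.$$

Put $\Delta_s=\prod_{i=1}^s(1-2^{-i})$ and $\Delta=\lim_s\Delta_s>0.2887$. The number of $r\times(r+1)$ binary matrices of rank $s$ is
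$$\prod_{i=0}^{s-1}\frac{(2^r-2^i)(2^{r+1}-2^i)}{2^s-2^i}.$$
Consequently
$$p_c=2^{-c(c-1)}\frac{\Delta_r\Delta_{r+1}}{\Delta_{c-1}\Delta_c\Delta_{r+1-c}},$$
so $p_1\to2\Delta$, $p_2\to\frac43\Delta$ and $p_3\to\frac8{63}\Delta$. Both layers have size $(1-o(1))M$. Therefore
$$\frac{\mathbb E|\mathcal F|}{M}\ge1+\Big(\frac12+\frac14+\frac1{72}\Big)\Delta-o(1)>1.22$$
for large $n$. $\square$
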